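\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\pr}[1]{{\mathbb P}^{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ta}{\widetilde{\mathfrak a}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Star configurations and multiple-point schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

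\begin{abstract}
Star configurations are the multiple-point schemes of the map from a disjoint union of hyperplanes to projective space. Geramita, Harbourne and Migliore proved that all symbolic powers of their ideals are Cohen--Macaulay. In this paper we prove the same for the multiple-point schemes of any finite curvilinear map of codimension one with Gorenstein source, provided they have the expected codimensions, and we determine generators and local Betti numbers of the symbolic powers. This applies to pairs of polynomials with a common factor of given degree, and to polynomials with a bounded number of distinct roots. We also show that none of the three hypotheses can be omitted, and we determine exactly which stable map germs satisfy the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$c$-fold point scheme} $N_c$ of a finite map $\pi:X\to Y$ is the locus in $Y$ over which the fiber has length at least $c$. Its ideal $I_c$ is a Fitting ideal of $\pi_*\mathcal O_X$. When $X$ is the disjoint union of hyperplanes of $\pr n$ which meet properly, $N_c$ is a \emph{star configuration} of codimension $c$. In that case Geramita, Harbourne and Migliore \cite[Theorem 3.1]{GHM} proved that each symbolic power $I_c^{(m)}$ is Cohen--Macaulay and is generated by products of the equations of the hyperplanes. Their theorem was extended to hypersurfaces and to matroid configurations in \cite{GHMN}, and refined in \cite{BDG, Man, MN}. In all of these works each branch has its own equation, so the ideals are images of monomial ideals.

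Here we allow the branches to ramify and to be permuted by monodromy, so that $N_c$ may well be irreducible. We assume that $Y$ is smooth, that $X$ is Gorenstein of dimension $\dim Y-1$, that the fibers are curvilinear, and that $N_c$ and $N_{c+1}$ have the expected codimensions. We show that $I_c^{(m)}$ is then Cohen--Macaulay for every $m$, that it is an explicit sum of products of $I_1,\dots,I_c$, and that locally it has the same Betti numbers as for a star configuration (see Theorem \ref{main}). A version for several maps (see Theorem \ref{poly}) also contains the matroid configurations of \cite{GHMN}. In multiple-point theory, Cohen--Macaulayness was known for $m=1$, by work of Gruson--Peskine \cite{GP}, Mond--Pellikaan \cite{MP} and Kleiman--Lipman--Ulrich \cite{KLU}. For $c=2$, both Cohen--Macaulayness and the generators are due to Kleiman--Ulrich \cite{KU}. To our knowledge the result is new for ramified maps when $c\geq3$ and $m\geq2$. As applications we obtain the ideals of subresultants, the ideals of polynomials with few distinct roots, and the multisecant loci of projected complete intersections (see Corollaries \ref{gcd}, \ref{roots} and \ref{proj}).

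The theorem of Kleiman and Ulrich does not need curvilinear fibers, so one might hope to remove that hypothesis for all $c$. We show that this fails for every $c\geq3$ (see Proposition \ref{modelI}). In fact, a stable map germ over $\CC$ has all $I_c^{(m)}$ Cohen--Macaulay if and only if its fiber is curvilinear or has length three, and the single ideal $I_3^{(4)}$ decides this (see Theorem \ref{stable}). The Gorenstein hypothesis and the hypothesis on $N_{c+1}$, which are superfluous for $m=1$, are needed as well (see Example \ref{needed}).

Our main tool is a basis of the ring of coefficients of two polynomials which is compatible with all the symbolic powers at once (see Proposition \ref{basis}). The filtration behind it is an elementary form of the dominance filtration of a Coulomb branch algebra, due to Braverman, Finkelberg and Nakajima \cite[\S6]{BFN}; see also \cite{MW}. Our minors play the role of their dressed minuscule monopole operators. The use of descent sets is modelled on Garsia--Stanton \cite{GS}, and the formula for the generators has the shape familiar from determinantal ideals \cite{DEP, Co}. We prove directly what we need of this.

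\section{Preliminaries}

We work over an algebraically closed field $k$ of any characteristic, and rings are Noetherian $k$-algebras. The symbolic power $I^{(m)}$ is the intersection of the components of $I^m$ at the minimal primes of $I$; it is the unit ideal for $m\leq0$. We call $I\subseteq R$ Cohen--Macaulay if $R/I$ is. The unit ideal counts as Cohen--Macaulay and has infinite height.

\begin{defn}
For a finite $R$-algebra $B$, let $I_c(B)$ be the Fitting ideal $\operatorname{Fitt}_{c-1}(B)$ of the $R$-module $B$. Thus if $B$ is presented on $s$ generators, $I_c(B)$ is generated by the minors of size $s-c+1$; we have $I_0(B)=0$, and $I_c(B)=R$ for $c>s$. For a finite map $\pi:X\to Y$ we write $I_c=I_c(\pi_*\mathcal O_X)$, and $N_c$ for the subscheme it defines.
\end{defn}

These ideals increase with $c$ and commute with base change. A prime $\fp$ fails to contain $I_{c+1}(B)$ exactly when $B_\fp$ is generated by $c$ elements.

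\begin{defn}
A finite $k$-scheme is \emph{curvilinear} if its local rings have the form $k[t]/(t^a)$, and a finite map is curvilinear if its closed fibers are. A finite $R$-algebra $B$ is \emph{admissible} if for each maximal ideal $\fm$ of $R$ we have $B\otimes\widehat R_\fm\cong\widehat R_\fm[t]/(f,g)$ with $f$ monic of positive degree. We may always take $\deg g<\deg f$.
\end{defn}

\begin{example}\label{star}
The algebra $B=\prod_{i=1}^sR/(F_i)$ is admissible: choose distinct $\tau_i\in k$, let $f=\prod(t-\tau_i)$, and interpolate $g(\tau_i)=F_i$. Here $I_c(B)$ is generated by the products of $s-c+1$ of the $F_i$. For hyperplanes meeting properly, this is the ideal of the star configuration of codimension $c$.
\end{example}

\begin{lem}\label{adm}
Let $\Spec B\to\Spec R$ be a finite curvilinear map to a smooth variety, with $B$ Gorenstein of pure dimension $\dim R-1$. Then $B$ is admissible. If the fiber at $\fm$ has length $s\geq1$, we can take $\deg g<\deg f=s$ and $g\equiv0$ modulo $\fm$.
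\end{lem}

\begin{proof}
Replace $R$ by $\widehat R_\fm$. If $B=0$, take $f=t$ and $g=1$. Otherwise $B$ is a product of local rings $B_i$ with $B_i/\fm B_i\cong k[t]/(t^{a_i})$. Thus $B_i$ is the quotient of $R[[t]]$ by a Gorenstein ideal of height two, which by Serre's theorem has two generators $f_i,g_i$. One of them, say $f_i$, has order $a_i$ modulo $\fm$. By Weierstrass preparation and division we may assume that $f_i$ is a monic polynomial congruent to $t^{a_i}$, that $g_i$ is a polynomial, and that $B_i=R[t]/(f_i,g_i)$. After translating $t$ by distinct constants, the $f_i$ are comaximal. Take $f=\prod f_i$, and $g\equiv g_i \pmod{f_i}$ with $\deg g<s$. Since $k[t]/(f,g)$ has length $s$, we have $g\equiv0$ modulo $\fm$.
\end{proof}

The next observation will help us to see that certain ideals are not Cohen--Macaulay.

\begin{lem}\label{MV}
Let $J_1,J_2$ be homogeneous Cohen--Macaulay ideals in a positively graded polynomial ring $R$, with $\dim R/J_i=d+1$. Suppose $R/(J_1+J_2)$ is finite over the subring $T$ generated by $d$ of the variables. If $J_1\cap J_2$ is Cohen--Macaulay at the origin, then $R/(J_1+J_2)$ is free over $T$.
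\end{lem}

\begin{proof}
It is the cokernel of the injection $R/(J_1\cap J_2)\to R/J_1\oplus R/J_2$, so it has depth at least $d$.
\end{proof}

\begin{example}\label{needed}
Here are two curvilinear maps for which $N_2$ has codimension two but some $I_2^{(m)}$ is not Cohen--Macaulay.

(a) In the first, $X$ is smooth but $N_3$ is too large. Take the five forms $x,y,x+y,z,w$ of $R=k[x,y,z,w]$ in Example \ref{star}, and put $G=xy(x+y)$. Localizing at the minimal primes gives
\[
I_2^{(5)}=(x,y)^{10}\cap(z,w)^5\cap(G,zw)^5 .
\]
The class of $h=G^3z^2w^2$ in $R/I_2^{(5)}$ is killed by $(x,y)(z,w)$. Off the origin it is therefore a sum $h_1+h_2$ of sections supported on $V(x,y)$ and on $V(z,w)$. If $R/I_2^{(5)}$ had depth two, the $h_i$ would come from polynomials, with $h_1\in(z,w)^5$ and $h_2\in(x,y)^{10}$. This is impossible, since $h$ has bidegree $(9,4)$.

(b) In the second, $N_3$ has codimension three but $X$ is only Cohen--Macaulay. Let $T=k[\ell_0,\ell_1,\ell_2]$ and $R=T[u,v,w]$. Let $B'$ be the quotient of $R[t]$ by the maximal minors of the generic matrix
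\[
\begin{pmatrix}t&-\ell_0&v\\ \ell_2&t+\ell_1&u\end{pmatrix}.
\]
As an $R$-module, $B'$ has generators $1,t$ and relations $ut-\ell_2v$ and $vt+\ell_0u+\ell_1v$. Put $P=\ell_0u^2+\ell_1uv+\ell_2v^2$. For $B=B'\times R/(w)$ we get $I_2=(u,v)\cap(P,w)$ and $I_3=(u,v,w)$, so $I_2^{(3)}=(u,v)^3\cap(P,w)^3$. The part of $R/((u,v)^3+(P,w)^3)$ of degree two in $w$ is $T[u,v]/((u,v)^3+(P))$. This $T$-module has rank five and needs six generators, so Lemma \ref{MV} applies.
\end{example}

We recall three results. The first is from \cite{MT, V}, the second is a case of \cite[Theorem 3.5]{BV}, and the third follows from \cite[Theorems 3.4 and 3.7]{KU}.

\begin{prop}\label{known}
\begin{enumerate}
\item If $E$ runs over the bases of a matroid, then the ideal $\bigcap_E(y_e:e\in E)^m$ of $k[y]$ is Cohen--Macaulay for every $m$.
\item Let $J$ be a Cohen--Macaulay ideal of pure height $c$ in a polynomial ring $A$. Let $A\to R$ be a map to a Cohen--Macaulay local ring such that $JR\neq R$ and $\hgt JR\geq c$. Then $JR$ is Cohen--Macaulay of height $c$, and $\operatorname{Tor}_i^A(A/J,R)=0$ for $i>0$.
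\item Let $X\to Y$ be a finite map to a smooth variety, with $X$ Gorenstein of pure dimension $\dim Y-1$. If $\codim N_2\geq2$ and $\codim N_3\geq3$, then every $I_2^{(m)}$ is Cohen--Macaulay.
\end{enumerate}
\end{prop}

We now study the universal admissible algebra. Fix $s\geq1$. Let $\Lambda\subseteq k[z]=k[z_1,\dots,z_s]$ be the ring of symmetric polynomials, let $K=k(z)$, and put
\[
f=\prod_{i=1}^s(t-z_i),\qquad g=g_0+g_1t+\dots+g_{s-1}t^{s-1},\qquad A=\Lambda[g_0,\dots,g_{s-1}],
\]
where the $g_i$ are variables. Thus $A$ is the polynomial ring in the coefficients of $f$ and $g$. We grade it by the degree in the $g_i$. With $y_i=g(z_i)$ we have
\[
A\subseteq K\otimes_\Lambda A=K[y_1,\dots,y_s].
\]
The group $S_s$ permutes the $z_i$ and the $y_i$ simultaneously, and it fixes $A$.

The module $A[t]/(f,g)$ is presented by the matrix $\Phi$ of multiplication by $g$ on $A[t]/(f)$, in the basis $1,t,\dots,t^{s-1}$. Let $D_p$ be the $\Lambda$-span of the $p\times p$ minors of $\Phi$, so that $I_c=D_{s-c+1}A$. Let $\omega_p=(1^p,0^{s-p})$. Each partition $\lambda=(\lambda_1\geq\dots\geq\lambda_s\geq0)$ is uniquely a sum $\sum n_p\omega_p$ with $n_p\geq 0$. We write $S_\lambda\subseteq S_s$ for its stabilizer and set
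\[
D^\lambda=\prod_pD_p^{n_p},\qquad \delta_\lambda=\prod_{i<j}(z_i-z_j)^{\lambda_i-\lambda_j}.
\]
For $F\in A$, let $\lc_\lambda(F)\in K$ be $\delta_\lambda$ times the coefficient of $y^\lambda$ in $F$. A vector $\nu\in\NN^s$ is \emph{dominated} by $\lambda$ if $|\nu|=|\lambda|$ and, for each $q$, any $q$ entries of $\nu$ have sum at most $\lambda_1+\dots+\lambda_q$. This implies $\nu\leq\lambda$ in the lexicographic order, which is the monomial order we use.

\begin{lem}\label{poles}
If $y^\lambda$ is the leading monomial of $F\in A$, then $\lambda$ is a partition and $\lc_\lambda(F)\in k[z]^{S_\lambda}$.
\end{lem}

\begin{proof}
We may assume $F$ homogeneous. Since $F$ is fixed by $S_s$, its set of monomials is symmetric, $\lambda$ is a partition, and the coefficient of $y^\lambda$ is fixed by $S_\lambda$. So is $\delta_\lambda$. By Lagrange interpolation, the coefficient can have poles only along the divisors $\epsilon=z_i-z_j$ with $i<j$. We must bound the order of such a pole by $\lambda_i-\lambda_j$.

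Let $O=k[z]_{(\epsilon)}$ and $v=(y_i-y_j)/\epsilon$. Then $v$ and the $y_l$ with $l\neq i$ are linear forms in $g_0,\dots,g_{s-1}$ over $k[z]$. Their determinant is, up to sign, the Vandermonde determinant divided by $\epsilon$, a unit of $O$. Hence $F$ is a polynomial in them over $O$. Let $G\in O[v,y_j]$ be its coefficient of $\prod_{l\neq i,j}y_l^{\lambda_l}$.

Viewed in $K[y_i,y_j]$, the form $G$ has degree $\lambda_i+\lambda_j$. Its degree in $y_i$ is at most $\lambda_i$, because $y^\lambda$ is the leading monomial of $F$. By symmetry so is its degree in $y_j$. Thus $G=(y_iy_j)^{\lambda_j}G'$ with $G'$ of degree $\lambda_i-\lambda_j$. The forms $y_j$ and $y_i=y_j+\epsilon v$ are primitive over $O$, so $G'\in O[v,y_j]$ by Gauss's lemma. The coefficient we want is the value of $G'$ at $y_j=0$, $v=1/\epsilon$, which lies in $\epsilon^{-(\lambda_i-\lambda_j)}O$.
\end{proof}

\begin{lem}\label{minors}
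Every exponent occurring in an element of $D^\lambda$ is dominated by $\lambda$, and $\lc_\lambda(D^\lambda)=k[z]^{S_\lambda}$.
\end{lem}

\begin{proof}
Let $V=(z_i^a)$, where $1\leq i\leq s$ and $0\leq a<s$. Then $\Phi=V^{-1}\operatorname{diag}(y)V$. By Cauchy--Binet, the $p\times p$ minor of $\Phi$ with rows $\alpha$ and columns $\beta$ is
\[
\sum_{|E|=p}[V^{-1}]_{\alpha,E}\,[V]_{E,\beta}\prod_{i\in E}y_i ,
\]
a form of Sylvester's classical sum for subresultants. This gives the first claim for $\omega_p$, and hence for all $\lambda$. It follows that
\begin{equation}\label{mult}
\lc_{\lambda+\mu}(FF')=\lc_\lambda(F)\lc_\mu(F')\qquad(F\in D^\lambda,\ F'\in D^\mu).
\end{equation}
It also follows, by Lemma \ref{poles}, that $\lc_\lambda(D^\lambda)\subseteq k[z]^{S_\lambda}$.

Let $\alpha$ consist of the last $p$ rows and let $E=\{1,\dots,p\}$. Jacobi's formula for the minors of an inverse gives
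\[
[V^{-1}]_{\alpha,E}=\pm\Big(\delta_{\omega_p}\prod_{i<j\leq p}(z_i-z_j)\Big)^{-1}.
\]
So as $\beta$ varies, $\lc_{\omega_p}$ of the minor runs, up to sign, through the Schur polynomials in $z_1,\dots,z_p$ whose diagrams fit in a $p\times(s-p)$ box. These form a $\Lambda$-basis of $k[z]^{S_{\omega_p}}$, which proves the second claim for $\omega_p$.

For general $\lambda=\sum n_p\omega_p$, the ring $k[z]^{S_\lambda}$ is generated by the coefficients of the polynomials $\prod_{p<i\leq q}(t-z_i)$, where $p<q$ are consecutive elements of $\{0,s\}\cup\{j:n_j>0\}$. Such a polynomial is the quotient of the monic polynomials $\prod_{i\leq q}(t-z_i)$ and $\prod_{i\leq p}(t-z_i)$. Hence $k[z]^{S_\lambda}$ is generated by $\Lambda$ and the rings $k[z]^{S_{\omega_p}}$ with $n_p>0$. Now apply \eqref{mult}.
\end{proof}

The Schubert polynomials $\mathfrak S_w$, $w\in S_s$, form a $\Lambda$-basis of $k[z]$. The $p$-th divided difference sends $\mathfrak S_w$ to $\mathfrak S_{w\cdot(p,p+1)}$ if $p$ is a descent of $w$, and to zero otherwise \cite{Mac}. It is $\Lambda$-linear, and its kernel is the ring of invariants of $(p,p+1)$. Therefore $k[z]^{S_\lambda}$ has as a $\Lambda$-basis those $\mathfrak S_w$ for which $\lambda_p>\lambda_{p+1}$ at every descent $p$ of $w$.

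Let $\lambda(w)$ be the sum of the $\omega_p$ over the descents of $w$. By Lemma \ref{minors} we can choose $\rho_p\in D_p$ and $u_w\in D^{\lambda(w)}$ with
\[
\lc_{\omega_p}(\rho_p)=1\qquad\text{and}\qquad \lc_{\lambda(w)}(u_w)=\mathfrak S_w .
\]
We call $u_w\rho_1^{n_1}\cdots\rho_s^{n_s}$ a \emph{standard product} of \emph{shape} $\lambda(w)+\sum n_p\omega_p$.

\begin{prop}\label{basis}
The standard products form a $\Lambda$-basis of $A$. Those of shape $\lambda$ lie in $D^\lambda$, and $\lc_\lambda$ maps them bijectively to a $\Lambda$-basis of $k[z]^{S_\lambda}$. In particular there are $[S_s:S_\lambda]$ of them.
\end{prop}

\begin{proof}
There is one standard product of shape $\lambda$ for each $w$ such that $\lambda_p>\lambda_{p+1}$ at all descents of $w$. By \eqref{mult} its image under $\lc_\lambda$ is $\mathfrak S_w$. This proves the last two sentences. Consequently the leading monomial of a nontrivial $\Lambda$-combination of standard products is $y^\lambda$, where $\lambda$ is the largest shape that occurs. So they are independent. By Lemma \ref{poles}, the leading term of any element of $A$ can be cancelled by such a combination. Since the lexicographic order is a well-order, they span $A$.
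\end{proof}

We will need this for $r$ pairs of polynomials, of degrees $s_1,\dots,s_r$. From now on $A$ and $\Lambda$ denote the tensor products over $k$ of the $r$ corresponding rings, and $K$ is the field generated by all the $z$'s. The variables $y$ come in $r$ blocks. A standard product is a product of one standard product from each block. Its shape is the tuple $\lambda=(\lambda^1,\dots,\lambda^r)$ of their shapes, and $D^\lambda=\prod D^{\lambda^i}$. The standard products again form a $\Lambda$-basis, so $A$ is finite and free over the polynomial ring $\Lambda[\rho]$ in all the $\rho$'s.

\begin{defn}
A proper monomial ideal $\fa\subset k[y]$ is \emph{strongly shifted} if it is symmetric in each block and $y^\nu y_j/y_i\in\fa$ whenever $y^\nu\in\fa$, $\nu_i>\nu_j$, and $i,j$ are in the same block. (For one block this is the notion of \cite{BDG}.) We then put $\ta=A\cap\fa K[y]$.
\end{defn}

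Such moves and permutations generate the dominance order. So with $y^\lambda$, the ideal $\fa$ contains each $y^\nu$ such that $\nu$ is dominated by $\lambda$ in every block.

\begin{prop}\label{transfer}
Let $\fa$ be strongly shifted.
\begin{enumerate}
\item $\ta$ is the sum of the $D^\lambda$ with $y^\lambda\in\fa$.
\item If $\fa$ is Cohen--Macaulay of height $c$, then $\ta$ is Cohen--Macaulay of pure height $c$.
\item Let $r=1$. For any $k$-algebra map $\Lambda\to k$, the image $\fa_0$ of $\ta$ in $k[g_0,\dots,g_{s-1}]$ has the same graded Betti numbers as $\fa$.
\end{enumerate}
\end{prop}

\begin{proof}
If $y^\lambda\in\fa$, then $D^\lambda\subseteq\ta$ by Lemma \ref{minors}. Conversely, expand $0\neq F\in\ta$ in standard products and let $\lambda$ be the largest shape that occurs. The coefficients of $y^\lambda$ in the standard products of shape $\lambda$ are independent over $\Lambda$, and $y^\lambda$ does not occur in those of smaller shape. So $y^\lambda$ occurs in $F$, whence $y^\lambda\in\fa$. Subtract the terms of shape $\lambda$ and repeat. We see that $\ta$ is spanned over $\Lambda$ by the standard products whose shapes satisfy $y^\lambda\in\fa$. This proves (1).

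There are as many standard products of shape $\lambda$ as there are monomials in the orbit of $y^\lambda$. Counting in each degree gives $K\otimes_\Lambda\ta=\fa K[y]$. For each tuple $w$ of permutations, let $\fa_w\subseteq k[\rho]$ be the ideal spanned by the monomials $\rho^n$ with $u_w\rho^n\in\ta$. Put $M=\bigoplus_w(k[\rho]/\fa_w)u_w$. We have shown that
\begin{equation}\label{trivial}
A/\ta\cong\Lambda\otimes_kM\qquad\text{and}\qquad K[y]/\fa K[y]\cong K\otimes_kM,
\end{equation}
as graded modules over $\Lambda[\rho]$ and $K[\rho]$ respectively.

For (2), the second isomorphism shows that $M$ is a Cohen--Macaulay $k[\rho]$-module of dimension $\sum s_i-c$. It is thus free over $k[\theta]$ for a homogeneous system of parameters $\theta$. By the first isomorphism, $A/\ta$ is finite and free over the polynomial ring $\Lambda[\theta]$, whose dimension is $\dim A-c$. This gives (2).

For (3), note that local cohomology at the irrelevant ideal can be computed over $k[\rho]$. So \eqref{trivial} shows that $\fa_0$ and $\fa$ have the same regularity, as well as the same Hilbert function.

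Next, if $\fb$ is strongly shifted then so is $(y)\fb$. Indeed, let $y^\nu=y_ly^\mu$ with $y^\mu\in\fb$ and $\nu_i>\nu_j$. If $l=i$, then $y^\nu y_j/y_i=y_jy^\mu$. Otherwise $\mu_i>\mu_j$, and we apply the move to $y^\mu$. The same argument, degree by degree, shows that the ideal $\fb=\fa_{\langle d\rangle}$ generated by the forms of degree $d$ in $\fa$ is strongly shifted. Strongly shifted ideals have linear quotients \cite{BDG}, so $\fb$, if nonzero, has a $d$-linear resolution.

Hence $\fb_0$ has regularity $d$ and vanishes below degree $d$, so it too has a $d$-linear resolution. It agrees with $\fa_0$ in degree $d$, so $\fb_0=(\fa_0)_{\langle d\rangle}$. Thus $\fa$ and $\fa_0$ are componentwise linear, and their components have the same Hilbert functions. For a componentwise linear ideal $I$, with $\fm$ the irrelevant ideal,
\[
\beta_{i,i+d}(I)=\beta_i(I_{\langle d\rangle})-\beta_i(\fm I_{\langle d-1\rangle})
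\]
by \cite{HH}. Both ideals on the right have linear resolutions, so these numbers are determined by the Hilbert functions of the components.
\end{proof}

\section{Symbolic powers of ideals of multiple-point schemes}

The following is our main result. Taking for $Y$ the affine cone over $\pr n$, and for $X$ the disjoint union of the cones over hyperplanes meeting properly, parts (1) and (2) give \cite[Theorem 3.1]{GHM}.

\begin{thm}\label{main}
Let $\pi:X\to Y$ be a finite curvilinear map, where $Y$ is a smooth variety and $X$ is a Gorenstein scheme of pure dimension $\dim Y-1$. Let $c\geq1$, and assume that $\codim N_c\geq c$ and $\codim N_{c+1}\geq c+1$. Then the following hold for every $m\geq1$.
\begin{enumerate}
\item $I_c^{(m)}$ is Cohen--Macaulay.
\item $I_c^{(m)}=\sum I_c^{a_c}I_{c-1}^{a_{c-1}}\cdots I_1^{a_1}$, summed over $a_c+2a_{c-1}+\dots+ca_1\geq m$.
\item At a closed point whose fiber has length $s\geq c$, the Betti numbers of $I_c^{(m)}$ equal those of the monomial ideal
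\[
\bigcap_{1\leq i_1<\dots<i_c\leq s}(y_{i_1},\dots,y_{i_c})^m .
\]
\end{enumerate}
\end{thm}

The numbers in (3) are computed in \cite{BDG, Man}. We will deduce the theorem from a version for several algebras. By a \emph{polymatroid of rank $c$} we mean a nonempty set $\cP$ of vectors $b\in\NN^r$ with $|b|=c$ which has the exchange property: if $b,b'\in\cP$ and $b_i>b_i'$, then $b-e_i+e_j\in\cP$ for some $j$ with $b_j<b_j'$. For a finitely supported array $a=(a_{ij})$ of nonnegative integers, with $1\leq i\leq r$ and $j\geq1$, put
\[
\gamma_b(a)=\sum_{i=1}^r\sum_{j=1}^{b_i}(b_i-j+1)a_{ij}.
\]
The matroid configurations of \cite{GHMN} are the case $B_i=R/(F_i)$ of the next result.

\begin{thm}\label{poly}
Let $B_1,\dots,B_r$ be admissible algebras over a Cohen--Macaulay ring $R$, and write $I_b=\sum_iI_{b_i}(B_i)$ for $b\in\NN^r$. Let $\cP$ be a polymatroid of rank $c\geq1$, and assume that $\hgt I_b\geq|b|$ whenever $|b|$ is $c$ or $c+1$. Put $I=\bigcap_{b\in\cP}I_b$. Then for every $m\geq1$ the ideal $I^{(m)}$ is Cohen--Macaulay, and
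\begin{equation}\label{gens}
I^{(m)}=\sum_a\ \prod_{i,j}I_j(B_i)^{a_{ij}},
\end{equation}
where $a$ runs over the arrays with $\gamma_b(a)\geq m$ for all $b\in\cP$.
\end{thm}

\begin{proof}
Let $J$ be the right side of \eqref{gens}. From the definition of $\gamma_b$ we have
\begin{equation}\label{sandwich}
\prod_{b\in\cP}I_b^m\subseteq J\subseteq I .
\end{equation}
So $I$ and $J$ have the same minimal primes, and $\hgt J\geq c$.

We first claim that $J$ is Cohen--Macaulay and that its minimal primes have height $c$. For this we may complete at a maximal ideal containing $J$. Then $B_i=R[t]/(f_i,g_i)$ with $f_i$ monic of degree $s_i>\deg g_i$, and the coefficients define a map $A\to R$. Let $\cP'$ consist of the $b\in\cP$ with $b_i\leq s_i$ for all $i$. It is nonempty because $I\neq R$.

Consider the sets $E$ of variables $y$ whose vector of block sizes lies in $\cP'$. They are the bases of a matroid. To see this, let $E,E'$ have vectors $b,b'$, and let $e\in E\setminus E'$ lie in block $i$. If $b_i\leq b_i'$, exchange $e$ for an element of $E'\setminus E$ in block $i$. If $b_i>b_i'$, exchange it for an element of $E'\setminus E$ in the block $j$ supplied by the exchange property. So by Proposition \ref{known}(1), the ideal $\fa=\bigcap_E(y_e:e\in E)^m$ is Cohen--Macaulay of height $c$.

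A monomial lies in $\fa$ exactly when, for each $b\in\cP'$, the $b_i$ smallest exponents of block $i$, taken over all $i$, add up to at least $m$. These sums do not decrease under the moves, so $\fa$ is strongly shifted. By Proposition \ref{transfer}(2), $\ta$ is Cohen--Macaulay of pure height $c$.

Write a shape as $\lambda^i=\sum_{j=1}^{s_i}a_{ij}\omega_{s_i-j+1}$. Then $D^\lambda R=\prod I_j(B_i)^{a_{ij}}$, and $y^\lambda\in\fa$ if and only if $\gamma_b(a)\geq m$ for all $b\in\cP'$. Factors $I_j(B_i)=R$ with $j>s_i$ change neither the product nor these $\gamma_b$, and by inserting enough of them we can meet the conditions for $b\in\cP\setminus\cP'$. Thus $\ta R=J$ by Proposition \ref{transfer}(1). The claim follows from Proposition \ref{known}(2).

We return to the original ring. Since $J$ has no embedded primes, it remains to show that $J_\fp=I_\fp^m$ at each minimal prime $\fp$. Choose $b\in\cP$ with $I_b\subseteq\fp$. As $\hgt\fp=c$, the prime $\fp$ contains no $I_{b+e_i}$, and so it contains no $I_{b_i+1}(B_i)$. This has two consequences. First, $\fp$ contains no $I_{b'}$ with $b'\in\cP\setminus\{b\}$, so $I_\fp=(I_b)_\fp$, and $I_\fp^m\subseteq J_\fp$ by \eqref{sandwich}. Second, $(B_i)_\fp$ has a presentation on $b_i$ generators. Its entries generate $I_{b_i}(B_i)_\fp\subseteq I_\fp$, and hence $I_j(B_i)_\fp\subseteq I_\fp^{b_i-j+1}$ for $j\leq b_i$. Therefore $J_\fp\subseteq I_\fp^m$.
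\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $Y$ affine. Parts (1) and (2) follow from Lemma \ref{adm} and Theorem \ref{poly} with $r=1$.

For (3), let $R$ be the completed local ring at the point, choose $f,g$ as in Lemma \ref{adm}, and let $\fa$ be the displayed monomial ideal. We saw above that $\ta R=I_c^{(m)}R$. Let $\mathbb F$ be a free resolution of $A/\ta$. By Proposition \ref{known}(2), $\mathbb F\otimes_AR$ resolves $R/\ta R$, whose Betti numbers are therefore the dimensions of the spaces $H_i(\mathbb F\otimes_Ak)$. Since $A/\ta$ is free over $\Lambda$, the complex $\mathbb F\otimes_\Lambda k$ resolves $k[g_0,\dots,g_{s-1}]/\fa_0$. The map $A\to k$ kills $g_0,\dots,g_{s-1}$, so the same spaces give the Betti numbers of this quotient. Now apply Proposition \ref{transfer}(3).
\end{proof}

We now give three applications.

\begin{cor}\label{gcd}
Let $1\leq c\leq s$. In the affine space of pairs $(f,g)$ with $f$ monic of degree $s$ and $\deg g<s$, the pairs with $\deg\gcd(f,g)\geq c$ form an irreducible variety with prime ideal $I_c$. All symbolic powers of this prime are Cohen--Macaulay.
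\end{cor}

\begin{proof}
The zero set of $I_c$ is the image of the finite map $(h,f_1,g_1)\mapsto(hf_1,hg_1)$, where $h,f_1$ are monic of degrees $c$ and $s-c$, and $\deg g_1<s-c$. So it is irreducible of codimension $c$, and Theorem \ref{poly} applies. By Proposition \ref{transfer}(1), $I_c=A\cap\fa K[y]$, where $\fa$ is generated by the squarefree monomials of degree $s-c+1$. Hence $I_c$ is radical.
\end{proof}

\begin{cor}\label{roots}
Let $\operatorname{char}k=0$ and $1\leq c<s$. All symbolic powers of the radical ideal of the set of monic polynomials of degree $s$ with at most $s-c$ distinct roots are Cohen--Macaulay.
\end{cor}

\begin{proof}
Take $B=\Lambda[t]/(f,f')$. The zero set of $I_c(B)$ is the given set, which has codimension $c$, and $I_s(B)=\Lambda$. So Theorem \ref{poly} applies. By its case $m=1$, the ideal $I_c(B)$ is unmixed, and it suffices to show that it is generically reduced.

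Complete at a polynomial with exactly $s-c$ distinct roots, of multiplicities $n_i$. Then $f=\prod f_i$ with $f_i=t_i^{n_i}+\sum_{j=2}^{n_i}a_{ij}t_i^{n_i-j}$. Here $t_i$ is a translate of $t$, and the $c$ elements $a_{ij}$ are part of a regular system of parameters. The algebra $B$ becomes the quotient of $\prod\widehat\Lambda[t]/(f_i')$, which is free of rank $c$, by the ideal that the $f_i$ generate in their respective factors. Modulo $f_i'$ we have $f_i=\sum_j(j/n_i)a_{ij}t_i^{n_i-j}$. So the $a_{ij}$ generate $I_c(B)$.
\end{proof}

\begin{cor}\label{proj}
Let $X\subset\pr{n+1}$ be a complete intersection of codimension two, and project it to $\pr n$ from a point not on $X$. Let $1\leq c\leq n$. If $\codim N_c\geq c$ and $\codim N_{c+1}\geq c+1$, then every symbolic power of the homogeneous ideal of $N_c$ defines an arithmetically Cohen--Macaulay subscheme.
\end{cor}

\begin{proof}
The coordinate ring of $X$ is $B=R[t]/(f,g)$, with $R=k[x_0,\dots,x_n]$ and $f$ monic in $t$. Since $c\leq n$, the height hypotheses of Theorem \ref{poly} hold in $R$. The case $m=1$ shows that $I_c(B)$ is saturated, so it is the homogeneous ideal of $N_c$.
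\end{proof}

\section{Stable maps and the curvilinear hypothesis}

In this section $k=\CC$, and $\pi:X\to Y$ is a finite map of smooth equidimensional varieties with $\dim Y=\dim X+1$; the source may be disconnected. We say $\pi$ is \emph{stable at} $\xi\in Y$ if its germ along $\pi^{-1}(\xi)$ is stable in the sense of Mather. For such maps we can say exactly when the conclusion of Theorem \ref{main}(1) holds for all $c$.

\begin{thm}\label{stable}
If $\pi$ is stable at $\xi$, the following are equivalent.
\begin{enumerate}
\item $I_c^{(m)}$ is Cohen--Macaulay at $\xi$ for all $c$ and $m$.
\item $I_3^{(m)}$ is Cohen--Macaulay at $\xi$ for some $m\geq4$.
\item The fiber $\pi^{-1}(\xi)$ is curvilinear or has length three.
\end{enumerate}
\end{thm}

Let $Q$ be the coordinate ring of the fiber. We use the following standard facts \cite{Mat, MNB}.
\begin{itemize}
\item[(S1)] Suppose $X$ is cut out in $Y\times\CC^e$, near the fiber, by a vector $F$ of $e+1$ equations. Then $\pi$ is stable at $\xi$ if and only if the derivatives of $F$ along $Y$ span over $\CC$ the quotient of the module $Q^{e+1}$ by the derivatives along $\CC^e$. In that case $F$ is a versal deformation of $F(\xi,\cdot)$ for contact equivalence. So in any holomorphic deformation of $F(\xi,\cdot)$, the zero schemes (near the fiber) of nearby members are isomorphic to fibers of $\pi$ over points near $\xi$.
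\item[(S2)] If $\pi$ is stable at $\xi$, it is stable at all nearby points.
\item[(S3)] Two stable germs as above with isomorphic algebras $Q$ become isomorphic after one of them is multiplied by an identity map.
\end{itemize}
Symbolic powers on a variety commute with completion and with products with affine space. So by (S3), whether $I_c^{(m)}$ is Cohen--Macaulay at a stable point depends only on $Q$.

We need two models. Let $T=\CC[\ell_1,\dots,\ell_4]$. The first has $R=T[p_1,p_2,p_3]$ and
\[
B=R[u,v]/(u^2+\ell_1u+\ell_2v+p_1,\ \ uv+p_2,\ \ v^2+\ell_3u+\ell_4v+p_3).
\]
It is graded, with the $p_i$ of degree two and the other variables of degree one. For $c\geq3$ we add $c-2$ transversal hyperplanes:
\[
R'=R[w_1,\dots,w_{c-2}],\qquad B'=(B\otimes_RR')\times\prod_iR'/(w_i).
\]
Both maps have smooth source, and by (S1) they are stable at the origin. The fibers there are $\CC[u,v]/(u,v)^2$ and $\CC[u,v]/(u,v)^2\times\CC^{c-2}$.

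\begin{prop}\label{modelI}
All symbolic powers of all the ideals $I_j(B)$ are Cohen--Macaulay. The ideals $I_c(B')$ and $I_{c+1}(B')$ have heights $c$ and $c+1$, but $I_c(B')^{(m)}$ is not Cohen--Macaulay at the origin for any $m\geq3$.
\end{prop}

\begin{proof}
Write $I_j=I_j(B)$ and
\[
q_1=p_1-\ell_2\ell_4,\qquad q_2=p_2+\ell_2\ell_3,\qquad q_3=p_3-\ell_1\ell_3 .
\]
The module $B$ is generated by $1,u,v$, so $I_4=R$. The two $S$-polynomials of adjacent equations reduce to
\[
q_1v-q_2u-(\ell_1q_2+\ell_2q_3)\qquad\text{and}\qquad q_3u-q_2v-(\ell_3q_1+\ell_4q_2).
\]
These relations show that the $q_i$ lie in $I_3$. Modulo the $q_i$ the three equations are a Gr\"obner basis, so $B$ becomes free of rank three. Hence $I_3=(q_1,q_2,q_3)$. Where $q_1q_3-q_2^2\neq0$, the relations show that $B$ is cyclic. This function does not vanish identically on the irreducible hypersurface $N_1$, as one sees at $u=v=0$. So $\hgt I_2\geq2$, and all $I_2^{(m)}$ are Cohen--Macaulay by Proposition \ref{known}(3). They have height two, since $I_2$ is the ideal of the conductor \cite{MP}. Finally $I_1$ is principal, because $B$ has projective dimension one. This proves the first assertion.

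Let $\fb=(w_iw_j:i<j)$. We have $I_{c+1}(B')=I_3+(w)$, and the zero set of $I_c(B')$ is the union of those of $I_3+\fb$ and $I_2+(w)$. This gives the heights. At each minimal prime of $I_c(B')$, the module $B'$ needs exactly $c$ generators. There $I_c(B')$ is generated by the entries of a minimal presentation, so it agrees with $I_3+\fb$ or with $I_2+(w)$. Thus $I_c(B')^{(m)}=J_1\cap J_2$, where
\begin{align*}
J_1&=(I_3+\fb)^{(m)}=\bigoplus_\nu I_3^{(m-|\nu|+\max_i\nu_i)}w^\nu,\\
J_2&=(I_2+(w))^{(m)}=\bigoplus_\nu I_2^{(m-|\nu|)}w^\nu .
\end{align*}
Both quotients $R'/J_i$ are Cohen--Macaulay of dimension five. The first is a polynomial ring in the $\ell_i$ over an unmixed ring of dimension one, and the second is a finite direct sum of modules $R/I_2^{(j)}$.

The ring $R'/(J_1+J_2)$ is finite over $T$, and its summand at $w_1^{m-1}$ is $C=R/(I_3^m+I_2)$. By Lemma \ref{MV} it suffices to find two fibers of $C$ over $T$ of different lengths. Over $\ell=(1,0,0,1)$, $q=0$, the algebra $B$ has three reduced points. After completing there, $B$ is a product of three hypersurface rings, whose equations $h_1,h_2,h_3$ generate $I_3$. Then $I_2=(h_1h_2,h_1h_3,h_2h_3)$, and the fiber of $C$ has length $3m-2$. Over $\ell=0$ the map is generically two-to-one onto the cone $p_1p_3=p_2^2$, so $I_2$ specializes into $(p_1p_3-p_2^2)$. There the fiber of $C$ has length at least $m^2$, which exceeds $3m-2$ for $m\geq3$.
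\end{proof}

The second model has $R=T[p_0,p_1,p_2,p_3]$ and
\[
B=R[u,v]/(u^2+\ell_1v+\ell_2,\ \ v^2+\ell_3u+\ell_4,\ \ p_0+p_1u+p_2v+p_3uv).
\]
Again the source is smooth, the equations are homogeneous for positive weights, and the map is stable at the origin by (S1). The fiber there is $\CC[u,v]/(u^2,v^2)$.

\begin{prop}\label{modelII}
For this algebra, $I_3^{(m)}$ is not Cohen--Macaulay at the origin for any $m\geq4$.
\end{prop}

\begin{proof}
The first two equations define a $T$-algebra which is free on $1,u,v,uv$ and generically \'etale. The ideal $I_3$ is generated by the $2\times2$ minors of multiplication by the third equation, so it is also homogeneous in the $p_i$. Over the geometric generic point of $\Spec T$, this matrix is conjugate to a diagonal matrix of four independent linear forms. There $I_3$ is the ideal of the four coordinate points of $\pr3$. Over $\ell=0$ it becomes
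\[
\bar I=(p_0^2,\ p_0p_1,\ p_0p_2,\ p_1^2,\ p_2^2,\ p_1p_2-p_0p_3).
\]
This defines a scheme supported at one point of $\pr3$, given in the chart $p_3=1$ by the complete intersection $(p_0-p_1p_2,p_1^2,p_2^2)$ of length four. Thus $R/I_3$ has dimension five, and the $\ell_i$ are part of a system of parameters.

Suppose $R/I_3^{(m)}$ is Cohen--Macaulay. Then its graded pieces with respect to the $p_i$ are free over $T$. Its fiber at $\ell=0$ is Cohen--Macaulay of dimension one, so it is the homogeneous coordinate ring of a finite scheme $W\subset\pr3$. This scheme has the Hilbert function of the four coordinate points taken with multiplicity $m$. It lies in the scheme defined by $\bar I^m$, and both have degree $4\binom{m+2}3$, so the two are equal.

For the fat coordinate points, the monomials of degree $2m-2$ outside the ideal are those with some exponent at least $m-1$. There are $4\binom{m+2}3-6$ of them. Hence $h^1(\mathcal I_W(2m-2))=6$. On the other hand, $W$ contains the planar fat point $W'$ defined by $(p_0)+(p_1,p_2)^{2m}$, so
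\[
h^1(\mathcal I_W(2m-2))\geq h^1(\mathcal I_{W'}(2m-2))=\binom{2m+1}2-\binom{2m}2=2m .
\]
Therefore $m\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
We may assume the fiber is nonempty. Assume (3). A curvilinear $Q$ has the form $\CC[t]/(f_0)$. It is the fiber at $(f_0,0)$ of the map $\Spec A[t]/(f,g)\to\Spec A$, which has smooth source and is stable by (S1). So (1) follows from Corollary \ref{gcd}. The only other algebra of length three is $\CC[u,v]/(u,v)^2$, for which (1) follows from Proposition \ref{modelI}. Clearly (1) implies (2).

Now suppose that $Z=\pi^{-1}(\xi)$ is not curvilinear and has length at least four. Call a scheme \emph{bad} if its ring is $\CC[u,v]/(u,v)^2\times\CC$ or $\CC[u,v]/(u^2,v^2)$. We will find bad fibers over points arbitrarily near $\xi$. By (S2) and Propositions \ref{modelI} and \ref{modelII}, no $I_3^{(m)}$ with $m\geq4$ is Cohen--Macaulay at those points. Since the Cohen--Macaulay locus is open, (2) then fails.

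The scheme $Z$ contains a copy of $\Spec\CC[u,v]/(u,v)^2$, which we enlarge to a subscheme $Z_0\subseteq Z$ of length four. If $Z_0$ is bad, put $Z_\epsilon=Z_0$ for all $\epsilon$. Otherwise, by the classification of algebras of length four, there are local coordinates on $X$ in which $Z_0$ is the member $\epsilon=0$ of one of the families $Z_\epsilon$ defined by
\[
(u^2,\,uv,\,v^2(v-\epsilon))\qquad\text{or}\qquad(u^2,\,uv,\,v^2,\,uw,\,vw,\,w(w-\epsilon)),
\]
together with the remaining coordinates. In all cases $Z_\epsilon$ is bad for $\epsilon\neq0$.

Let $e=\dim X$, and let $U$ be a union of small coordinate balls about the points of $Z$. The components of $\pi-\xi$ form a vector $F$ of $e+1$ equations for $Z$ in $U$. Let $h_j(\epsilon)$ be holomorphic generators of the ideal of $Z_\epsilon$ in $U$, as above, equal to $1$ on the balls that miss $Z_0$. Since $Z_0\subseteq Z$, we can write $F=\sum_jC_jh_j(0)$ with holomorphic vectors $C_j$. Consider the deformation
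\[
F_{\epsilon,\tau}=\sum_j(C_j+\tau_j)h_j(\epsilon),\qquad\tau_j\in\CC^{e+1}.
\]
Fix a small $\epsilon\neq0$. The pairs $(x,\tau)$ with $x\in U\setminus Z_\epsilon$ and $F_{\epsilon,\tau}(x)=0$ form a manifold of dimension less than that of the space of $\tau$. So for almost all $\tau$ there are no zeros off $Z_\epsilon$. At each point of $Z_\epsilon$, its ideal needs at most $e+1$ generators, so for general $\tau$ it is generated by the entries of $F_{\epsilon,\tau}$. Hence $F_{\epsilon,\tau}$ defines exactly $Z_\epsilon$ for suitable arbitrarily small $(\epsilon,\tau)$. By (S1), $\pi$ has bad fibers arbitrarily near $\xi$.
\end{proof}

Theorem \ref{stable} settles the case $c=3$, and the case of all $c$ taken together. For a single $c\geq4$, our only noncurvilinear counterexamples are those of Proposition \ref{modelI}. This leaves the following question, which we have not been able to answer.

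\begin{ques}
Let $c\geq4$, and let $\pi$ be stable at a point whose fiber has length at least $c+1$. If all symbolic powers of $I_c$ are Cohen--Macaulay there, must the fiber be curvilinear?
\end{ques}

\end{document}
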